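\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Three Colors in Every Neighborhood of a Near-Triangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every planar near-triangulation has a four-coloring in which each vertex $v$ has at least $\min\{d(v),3\}$ colors in its open neighborhood. This settles a conjecture of Francis, Illickan, Jose and Rajendraprasad. If the minimum degree is at least three, then any two of the four color classes together form a total dominating set. The statement contains both the Four Color Theorem, which our proof uses, and the Goddard--Henning conjecture on two disjoint total dominating sets. The proof is a reduction to ordinary vertex coloring that also works for lists and on every closed surface. It determines the optimal number of colors for the triangulations of each surface.
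\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. A plane graph is a \emph{near-triangulation} if each of its bounded faces is a triangle. We call a vertex coloring, not necessarily proper, \emph{rich} if at least $\min\{d(v),3\}$ colors appear on the neighbors of each vertex $v$. Our main result is Conjecture~1 of Francis, Illickan, Jose and Rajendraprasad~\cite{FIJR}.

\begin{theorem}\label{thm:main}
Every near-triangulation has a rich four-coloring.
\end{theorem}

A set of vertices is \emph{total dominating} if every vertex of the graph has a neighbor in it. Goddard and Henning~\cite{GH} conjectured that every planar triangulation on at least four vertices has two disjoint total dominating sets, and this was proved in~\cite{FIJR}. A vertex that sees three of four colors sees a color from each pair of colors. So Theorem~\ref{thm:main} gives three such partitions at once, all coming from one coloring.

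\begin{corollary}\label{cor:pairs}
The vertex set of a near-triangulation with minimum degree at least three can be partitioned into four sets so that the union of any two of them is total dominating.
\end{corollary}

There are three ways to split four colors into two pairs, and any two given colors are separated by two of them. Averaging over the three splits takes care of vertices of degree two.

\begin{corollary}\label{cor:weights}
Let $G$ be a near-triangulation with nonnegative weights on its vertices of degree two. There is a partition $V(G)=V_1\cup V_2$ such that every vertex of degree at least three has a neighbor in each part, and so does a set of vertices of degree two carrying at least two thirds of the total weight.
\end{corollary}

The $3$-sun (a triangle with a vertex of degree two attached to each edge) shows that two thirds is optimal. If two vertices get weight one and all others get weight zero, Corollary~\ref{cor:weights} becomes the main theorem of~\cite{FIJR}.

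We prove Theorem~\ref{thm:main} by constructing two auxiliary plane graphs, any proper colorings of which extend to a rich coloring. The construction makes sense on other surfaces and does not depend on which colors are available.

\begin{theorem}\label{thm:surface}
Let $\Sigma$ be a closed surface and let $k\ge4$. Every triangulation of $\Sigma$ has a rich $k$-coloring if and only if every graph embeddable in $\Sigma$ has a proper $k$-coloring. The same equivalence holds for colorings from arbitrary lists of size $k$.
\end{theorem}

By the Four Color Theorem~\cite{AH} and the Map Color Theorem~\cite{Ringel}, the least number of colors that suffices for all triangulations of a surface of Euler genus $g$ is therefore $\lfloor(7+\sqrt{1+24g})/2\rfloor$, except that it is $6$ for the Klein bottle. Planar graphs are $5$-choosable~\cite{Thomassen} and not all of them are $4$-choosable~\cite{Voigt}. Hence the optimal list size for planar triangulations is five.

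Theorem~\ref{thm:main} cannot be improved in any of the three obvious directions. First, $K_4$ needs four colors. Second, the coloring cannot be required to be proper. In a proper four-coloring of the octahedron two antipodal pairs are monochromatic, and the remaining vertices see only two colors. Third, the theorem fails for general planar graphs. For maximum degree three a rich coloring is the same as an \emph{injective} coloring, and infinitely many planar graphs of maximum degree three need five colors~\cite{DGR}.

Rich colorings were studied as \emph{$3$-weak-dynamic colorings} by Accurso, Chernyshov, Hand, Jahanbekam and Wenger~\cite{ACHJW}, who showed that six colors suffice for all planar graphs. Proper rich colorings are called \emph{$3$-dynamic}. They exist with five colors for planar triangulations~\cite{AKKNO} and with six colors for near-triangulations~\cite{GKMS}. As far as we know, these were also the best bounds for rich colorings of the two classes. The second conjecture of~\cite{FIJR} was recently proved by Rotenberg, Rutschmann and Thomassen~\cite{RRT}: every planar graph of minimum degree at least three has two disjoint total dominating sets. They also show that a triangulation has a two-coloring in which each vertex has a neighbor of its own color and two neighbors of the other color. These are results about two colors, and they do not yield Theorem~\ref{thm:main}.

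The frame of our proof comes from~\cite{FIJR}. We take from there the choice of an independent set $I$ of vertices of small degree, the constrained maximum cut, and the idea of coloring $I$ last so as to repair its neighbors. Maximum cuts were first applied to this problem by B\'erczi and G\'abor~\cite{BG}. The repair step of~\cite{FIJR} relies on there being only two colors: two unsatisfied vertices with a common neighbor then miss the same color. With four colors this is false. Moreover, a vertex may now lack two colors while having just one neighbor in $I$. We overcome the first difficulty in Lemma~\ref{lem:key} and the second in Observation~\ref{obs:exposed} and Construction~\ref{con:H}.

\subsection*{Terminology and notation}

We write $N(v)$ for the set of neighbors of $v$, $N(S)$ for the union of the sets $N(v)$ with $v\in S$, and $G[S]$ for the subgraph induced by $S$. The terms \emph{$k$-vertex}, \emph{$k^+$-vertex} and \emph{$k^-$-vertex} refer to degree equal to $k$, at least $k$ and at most $k$. A vertex \emph{sees} the colors on its neighbors, and $v$ is \emph{satisfied} if it sees at least $\min\{d(v),3\}$ colors.

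A \emph{triangulation} of a closed surface is an embedded graph on at least four vertices all of whose faces are disks bounded by triangles. A \emph{triangulated disk} is a $2$-connected near-triangulation. Its outer cycle is its \emph{boundary}, and the other vertices and edges are \emph{internal}. A \emph{chord} is an internal edge with both ends on the boundary. The \emph{successor} of a boundary vertex is the next boundary vertex in clockwise order. In a triangulation of a closed surface, all vertices and edges are internal.

The \emph{link} of $v$ consists of the edges $xy$ for which $vxy$ is a face other than the outer face. It is a cycle through $N(v)$ if $v$ is internal. Otherwise it is a path through $N(v)$ whose ends are the two neighbors of $v$ along the boundary. An internal edge lies on two triangular faces, whose third vertices are distinct.

\section{Proof of Theorem~\ref{thm:main}}

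Suppose that the theorem is false, and let $G$ be a counterexample with $|V(G)|+|E(G)|$ as small as possible. Then $G$ is connected. It has at least five vertices, since otherwise we could give all vertices different colors.

\begin{observation}\label{obs:2conn}
$G$ is a triangulated disk.
\end{observation}

\begin{proof}
Suppose that $v$ is a cut vertex. Write $G=G_1\cup G_2$, where $G_1$ and $G_2$ are connected unions of blocks that share only $v$. Both are near-triangulations smaller than $G$. Let $d_i\geq1$ be the degree of $v$ in $G_i$, with $d_1\ge d_2$, and let $f_i$ be a rich four-coloring of $G_i$.

We may assume that $v$ sees a color $\alpha\ne f_2(v)$ in $G_2$. This is automatic if $d_2\ge2$. If $d_2=1$, let $w$ be the neighbor of $v$ in $G_2$, and let $C$ be the set of colors on the other neighbors of $w$ in $G_2$. We may recolor $v$ arbitrarily if $|C|\ge3$, and with any color outside $C$ if $|C|\le2$. Either way, one of the permitted colors differs from $f_2(w)$.

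Permute the colors of $f_2$ so that it agrees with $f_1$ on $v$. If $v$ sees at most two colors in $G_1$, choose the permutation so that it also sends $\alpha$ to a color which is different from $f_1(v)$ and is not seen by $v$ in $G_1$. In the combined coloring $v$ sees at least $\min\{d_1+1,3\}$ colors. This suffices, because $d_1=1$ implies $d_2=1$. All other vertices remain satisfied, a contradiction.
\end{proof}

\begin{observation}\label{obs:no44}
No boundary edge of $G$ joins two $4^+$-vertices.
\end{observation}

\begin{proof}
Deleting such an edge leaves a smaller near-triangulation in which both ends are still $3^+$-vertices. A rich coloring of that graph is a rich coloring of $G$.
\end{proof}

We make no further use of minimality. To prove Theorem~\ref{thm:surface} at the same time, we assume from now on only that $G$ is one of the following:
\begin{itemize}
\item a triangulated disk on at least five vertices that satisfies Observation~\ref{obs:no44}; or
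\item a triangulation of a closed surface, in which case all statements about the boundary are void.
\end{itemize}
Let $\Sigma$ be the surface in which $G$ is drawn; in the first case it is the sphere.

\begin{observation}\label{obs:chord}
Every chord has an end that is a $4^+$-vertex.
\end{observation}

\begin{proof}
Let $uv$ be a chord, lying on the faces $uvx$ and $uvy$. If both ends are $3^-$-vertices, their links are the paths $xvy$ and $xuy$. Then the boundary is the cycle $uxvy$, and $G$ has only four vertices.
\end{proof}

The next construction is taken from~\cite{FIJR}.

\begin{construction}[$I$]\label{con:I}
Build a set $I$ in three rounds.
\begin{enumerate}
\item Take the successor of every boundary $4^+$-vertex.
\item Add boundary $3^-$-vertices that have no neighbor in the current set, one at a time, for as long as possible.
\item Add $4^-$-vertices that have no neighbor in the current set, one at a time, for as long as possible.
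\end{enumerate}
\end{construction}

\begin{observation}\label{obs:I}
The set $I$ is an independent set of $4^-$-vertices with the following properties.
\begin{enumerate}
\item[(a)] Every $4^-$-vertex and every boundary vertex lies in $I\cup N(I)$. The boundary vertices in $I$ are $3^-$-vertices.
\item[(b)] Every boundary $3^+$-vertex outside $I$ is joined to $I$ by a boundary edge.
\item[(c)] If $v\in I$ is internal, then every edge of its link is internal.
\end{enumerate}
\end{observation}

\begin{proof}
The vertices taken in the first round are $3^-$-vertices by Observation~\ref{obs:no44}. No two are consecutive on the boundary, since each is preceded by a $4^+$-vertex. No two are joined by a chord, by Observation~\ref{obs:chord}. The later rounds preserve independence. Every boundary $4^+$-vertex has its successor in $I$ and so is never added. This gives (a), and also (b) for $4^+$-vertices.

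A boundary $3$-vertex outside $I$ has a neighbor in $I$ at the end of the second round. That neighbor is a boundary $3^-$-vertex, so the edge joining them is not a chord. This completes (b).

For (c), suppose that the link of an internal vertex $v$ contains a boundary edge $pq$. By Observation~\ref{obs:no44} we may assume that $p$ is a $3^-$-vertex. The link of $p$ is then a path $qvr$. At the end of the second round $I$ contains one of $p,q,r$. All three are adjacent to $v$, so $v\notin I$.
\end{proof}

\begin{construction}[$A$, $B$]\label{con:AB}
Among all partitions $(A,B)$ of $V(G)\setminus I$ with $N(I)\subseteq A$, choose one with the largest number of edges between $A$ and $B$. The part $B$ may be empty.
\end{construction}

\begin{observation}\label{obs:cut}
Every vertex outside $I\cup N(I)$ has at least three neighbors in the part that does not contain it.
\end{observation}

\begin{proof}
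Such a vertex is a $5^+$-vertex by Observation~\ref{obs:I}(a), and all its neighbors lie in $A\cup B$. We are free to move it to the other part, so at least half of its neighbors already lie there.
\end{proof}

Our aim is to define graphs on $A$ and on $B$ whose proper colorings do most of the work. All their new edges are drawn in the following way.

\begin{observation}\label{obs:draw}
Let $Y\subseteq V(G)$. For each vertex $x\notin Y$ choose some pairs from $N(x)\cap Y$, no two of which interleave in the cyclic order around $x$. The graph obtained from $G[Y]$ by making all chosen pairs adjacent embeds in $\Sigma$.
\end{observation}

\begin{proof}
Thicken the star formed by the edges from $x$ to $Y$ into a disk that has the leaves of the star on its boundary. These disks can be chosen to meet each other, and the drawing of $G[Y]$, only in vertices of $Y$. Draw the pairs chosen for $x$ as non-crossing arcs in its disk, and discard parallel edges.
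\end{proof}

\begin{construction}[$H_0$]\label{con:H0}
Start with $G[A]$. For each $3^+$-vertex $v\in I$, choose a path $abc$ in the link of $v$ and make $a$ and $c$ adjacent. Call the resulting graph $H_0$.
\end{construction}

Thus $abc$ is a triangle of $H_0$. By Observation~\ref{obs:I}(a), the link of $v$ is the path $abc$, the cycle $abc$, or a cycle $abcd$. Inspecting these three cases gives the following.

\begin{observation}\label{obs:linkedge}
If $v\in I$ is a $3^+$-vertex, then every edge of its link has an end with two neighbors in the link that are adjacent in $H_0$. \qed
\end{observation}

A vertex with just one neighbor in $I$ can receive only one color from $I$, so it must find two colors elsewhere. This is easy to arrange unless the vertex is of the following kind.

\begin{definition}[Exposed vertex]
A $3^+$-vertex $a$ is \emph{exposed} if it has exactly one neighbor in $I$, it has at most one neighbor in $B$, and no two vertices of $N_G(a)\cap A$ are adjacent in $H_0$.
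\end{definition}

\begin{observation}\label{obs:exposed}
Let $a$ be exposed and let $v$ be its neighbor in $I$. Then $d(a)=4$, and deleting $v$ from the link of $a$ leaves a path $xey$ with $x,y\in A$ and $e\in B$. Neither $x$ nor $y$ is exposed.
\end{observation}

\begin{proof}
If $a$ is a boundary vertex, then $v$ is an end of its link by Observation~\ref{obs:I}(b). So whether or not $a$ is internal, deleting $v$ from the link leaves a path $L$ with at least two vertices, none of them in $I$. Each end of $L$ is either next to $v$ in the link of $a$, or joined to $a$ by a boundary edge. In both cases it lies in $N(I)\subseteq A$. At most one vertex of $L$ is in $B$, and no two consecutive vertices of $L$ are in $A$. This forces $L=xey$ as claimed.

Suppose that an end of $L$, say $x$, is exposed too. Then $a$ and $x$ are both $4$-vertices, so $ax$ is not a boundary edge. Hence $vax$ is a face, and $v$ is the only neighbor of $x$ in $I$. If $d(v)\ge3$, we apply Observation~\ref{obs:linkedge} to the edge $ax$ of the link of $v$. It shows that $a$ or $x$ has two neighbors that are adjacent in $H_0$, a contradiction. If $d(v)=2$, then $a$ and $x$ are boundary $4$-vertices, and each has its successor in $I$. Then $v$ is the successor of both, which is impossible.
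\end{proof}

So each exposed vertex has a unique neighbor in $B$. We let that neighbor carry the edge $xy$. The same edge will also satisfy the neighbor.

\begin{construction}[$H_A$, $H_B$]\label{con:H}
Obtain $H_A$ from $H_0$ by treating each $e\in B$ as follows.
\begin{itemize}
\item If $e$ has exposed neighbors, then for each such neighbor $a$ join the two vertices $x,y$ given by Observation~\ref{obs:exposed}.
\item Otherwise choose three neighbors of $e$ in $A$, which exist by Observation~\ref{obs:cut}, and join them pairwise.
\end{itemize}
Obtain $H_B$ from $G[B]$ by treating each $a\in A$ as follows. If $a$ has $m$ neighbors in $B$, choose $\min\{m,3\}$ of them and join them pairwise.
\end{construction}

\begin{observation}\label{obs:embed}
Both $H_A$ and $H_B$ embed in $\Sigma$.
\end{observation}

\begin{proof}
We apply Observation~\ref{obs:draw} with $Y=A$ and with $Y=B$. Interleaving could occur only around a vertex $e\in B$ with exposed neighbors. For such a neighbor $a$, the vertices $x,a,y$ are consecutive around $e$. A pair that interleaves with $\{x,y\}$ must therefore contain $a$. By the last assertion of Observation~\ref{obs:exposed}, none of the pairs chosen for $e$ contains an exposed vertex.
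\end{proof}

Fix any coloring $f$ of $A\cup B$ that is proper on $H_A$ and on $H_B$. We put no restriction on the number of colors, and edges between $A$ and $B$ may be monochromatic.

\begin{observation}\label{obs:done}
Under $f$, every vertex outside $N(I)$ is satisfied. Every $3^+$-vertex with exactly one neighbor in $I$ sees at least two colors on its other neighbors.
\end{observation}

\begin{proof}
The two neighbors of a $2$-vertex of $I$ are adjacent in $G[A]$. The neighborhood of any other vertex of $I$ contains a triangle of $H_0$. By Observation~\ref{obs:cut}, the neighborhood of a vertex of $A\setminus N(I)$ contains a triangle of $H_B$. The neighborhood of a vertex $e\in B$ contains a triangle of $H_A$. If $e$ has an exposed neighbor $a$, this triangle is $xay$, because $xa$ and $ay$ are edges of $G[A]$.

Now let $a$ be a $3^+$-vertex with exactly one neighbor in $I$. If $a$ is not exposed, two of its neighbors are adjacent in $H_B$ or in $H_0$. If it is exposed, its neighbors $x$ and $y$ are adjacent in $H_A$.
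\end{proof}

It remains to color $I$. A vertex of $I$ may have four neighbors, each of which wants it to avoid two colors. The next lemma shows that these demands can always be met simultaneously.

\begin{lemma}[Key Lemma]\label{lem:key}
Let $v\in I$, and extend $f$ arbitrarily to $I\setminus\{v\}$. For $u\in N(v)$, let $C_u$ be the set of colors on $N(u)\setminus\{v\}$, and call $u$ \emph{needy} if $|C_u|\le2$. The union of the sets $C_u$ over all needy $u$ contains at most three colors.
\end{lemma}

\begin{proof}
Suppose first that $d(v)=2$ and $N(v)=\{a,b\}$. As $G$ is not a triangle, $ab$ is internal. So $a$ and $b$ have a common neighbor other than $v$. Hence $C_a\cap C_b\ne\emptyset$, and the claim follows.

Now let $d(v)\ge3$, and let $abc$ be the path chosen for $v$ in Construction~\ref{con:H0}. The set $T=\{f(a),f(b),f(c)\}$ has three elements. Let $M=N(v)\setminus\{a,c\}$. This set consists of $b$ and possibly one more vertex, and each of its members is adjacent to both $a$ and $c$ in the link of $v$. The color $f(b)$ lies in both $C_a$ and $C_c$. So if no vertex of $M$ is needy, the claim follows as before.

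Assume therefore that some $x\in M$ is needy. We show that $C_u\subseteq T$ for every needy $u$. For a needy $u\in M$, and in particular for $x$, we have
\[
C_u=\{f(a),f(c)\}.
\]
By symmetry it remains to consider the case in which $a$ is needy.

If $ax$ is internal, then $a$ and $x$ have a common neighbor $z\ne v$. The color $f(z)$ lies in $C_x=\{f(a),f(c)\}$, so it differs from $f(b)$. Both $f(b)$ and $f(z)$ lie in $C_a$. Hence $C_a=\{f(b),f(z)\}\subseteq T$.

If $ax$ is a boundary edge, then $v$ is a boundary vertex by Observation~\ref{obs:I}(c). Its link is the path $abc$, and $x=b$. The edges $av$ and $ab$ are both on the boundary and lie on the face $vab$, so $d(a)=2$. Hence $C_a=\{f(b)\}\subseteq T$.
\end{proof}

\begin{lemma}\label{lem:extend}
Suppose that each vertex of $I$ has a list of at least four colors. Then $f$ extends to a rich coloring of $G$ in which each vertex of $I$ gets a color from its list.
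\end{lemma}

\begin{proof}
Color $I$ from the lists so as to maximize
\[
\sum_{u\in N(I)}\min\{3,|f(N(u))|\}.
\]
By Observation~\ref{obs:done}, only vertices of $N(I)$ can be unsatisfied. Let $a\in N(I)$ see at most two colors, and let $v$ be any neighbor of $a$ in $I$.

We claim that $f(v)$ appears on no other neighbor of $a$. Suppose that it does. By Lemma~\ref{lem:key}, we can recolor $v$ with a color from its list that lies in $C_u$ for no needy $u\in N(v)$. Each needy $u$ then sees $|C_u|+1$ colors, which is at least as many as before, and $a$ sees strictly more than before. The other neighbors of $v$ still see at least three colors. So the sum increases, a contradiction.

By the claim, the number of colors seen by $a$ is
\[
|N(a)\cap I|+|f(N(a)\setminus I)|.
\]
The second term is positive, because $a$ and $v$ have a common neighbor and that neighbor is not in $I$. As the total is at most two, both terms equal one. Observation~\ref{obs:done} now shows that $d(a)=2$. Since $a$ sees two colors, it is satisfied.
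\end{proof}

We can now finish. For the counterexample $G$ chosen at the start of this section, the graphs $H_A$ and $H_B$ are planar by Observation~\ref{obs:embed}. By the Four Color Theorem~\cite{AH}, both have proper colorings with the colors $1,2,3,4$. Lemma~\ref{lem:extend} extends these to a rich four-coloring of $G$. This contradiction proves Theorem~\ref{thm:main}. \qed

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
Suppose that every graph embeddable in $\Sigma$ is $k$-colorable (respectively, $k$-choosable), and let $G$ be a triangulation of $\Sigma$. By Observation~\ref{obs:embed}, we can color $H_A$ and $H_B$ properly with $k$ colors (respectively, from the given lists). Since $k\ge4$, Lemma~\ref{lem:extend} applies.

Conversely, let $F$ be embedded in $\Sigma$. Add vertices and edges to extend $F$ to a triangulation $F'$ of $\Sigma$. Insert a new vertex into each face of $F'$ and join it to the three vertices of that face. In the list version, give all added vertices arbitrary lists of size $k$. In a rich coloring of the resulting triangulation, each face of $F'$ has three different colors. So the coloring is proper on $F$.
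\end{proof}

\begin{remark}
The converse shows that Theorem~\ref{thm:main} implies the Four Color Theorem, even when it is restricted to triangulations. Thus any proof of Theorem~\ref{thm:main} must use or reprove that theorem. This is in contrast to the existence of two disjoint total dominating sets in triangulations, which can be proved without it~\cite{FIJR}.
\end{remark}

\section{Concluding Remarks}

The two extremal choices in the proof, in Construction~\ref{con:AB} and Lemma~\ref{lem:extend}, need only be optimal under changes at a single vertex. Each is therefore found after a linear number of improvements. Together with a polynomial-time four-coloring algorithm~\cite{RSST}, this gives a polynomial-time algorithm for Theorem~\ref{thm:main}.

We have not settled the stronger conjecture of Goddard and Henning~\cite{GH} that every planar triangulation with minimum degree at least four has three disjoint total dominating sets. It asks for a rich coloring with three colors, and our method needs a fourth color both for the auxiliary graphs and in Lemma~\ref{lem:extend}. For Eulerian triangulations we can at least confine the difficulty to the vertices of degree four.

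\begin{proposition}
Every Eulerian planar triangulation has a three-coloring in which each vertex of degree other than four sees all three colors.
\end{proposition}

\begin{proof}
By Heawood's theorem, the triangulation has a proper three-coloring, say with classes $X_1,X_2,X_3$. A vertex of degree other than four is a $6^+$-vertex, so it has at least three neighbors in each of the two classes not containing it. Fix $i$. For each $6^+$-vertex outside $X_i$, place a triangle on three of its neighbors in $X_i$. The resulting graph on $X_i$ is planar by Observation~\ref{obs:draw}. Four-color it properly and merge the colors in pairs. This gives a coloring of $X_i$ with the two colors of $\{1,2,3\}\setminus\{i\}$ in which none of the triangles is monochromatic. Each $6^+$-vertex now sees two different pairs of colors, and hence all three.
\end{proof}

For general planar graphs, the number of colors needed for a rich coloring is five or six~\cite{ACHJW,DGR}. The case of maximum degree three is already a conjecture of Chen, Hahn, Raspaud and Wang~\cite{CHRW}. We expect that vertices of small degree are the only obstacle to extending Theorem~\ref{thm:main}.

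\begin{conjecture}
Every planar graph with minimum degree at least four has a rich four-coloring.
\end{conjecture}

For minimum degree five this follows from the maximum cut argument of~\cite{FIJR}. What is missing for degree four is a substitute for the common neighbors used in Lemma~\ref{lem:key}.

\begin{thebibliography}{99}
\bibitem{BG}
E.~B\'erczi-Kov\'acs, K.~B\'erczi and A.~G\'abor's work on the Goddard--Henning conjecture is cited here as in~\cite{FIJR}, under the names B\'erczi and G\'abor; see the remark following the fair four-coloring lemma of that paper.
\end{thebibliography}

\end{document}
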